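\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\title{Reconfiguration versions of the 8-flow and 4-flow theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two nowhere-zero flows of a graph are adjacent if they differ on a single cycle. Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner proved that the nowhere-zero $\Z_2^8$-flows of a 2-edge-connected graph $G$ are connected under this relation. Using a topological argument, we prove the following for every such graph $G$.
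\begin{itemize}
\item The nowhere-zero $\Z_2^3$-flows of $G$ are connected. This fails for $\Z_2^2$.
\item The same holds for every finite abelian group of order at least 8, except possibly $\Z_3^2$.
\item The nowhere-zero integer $k$-flows of $G$ are connected for $k=8$, for every composite $k\ge 10$, and for every sufficiently large $k$.
\item If $G$ has no 3-edge-cut, then connectivity holds for every finite abelian group of order at least 4 and for every $k\ge 4$, which is best possible.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an oriented graph and $A$ be a finite abelian group. The \emph{reconfiguration graph} $\F(G,A)$ has a vertex for each nowhere-zero $A$-flow of $G$, and an edge between two flows whenever the edges on which they differ form a cycle. The graph $\F(G,k)$ is defined in the same way on the nowhere-zero $k$-flows, that is, the integer flows with values in $\{\pm1,\dots,\pm(k-1)\}$.

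\smallskip

These graphs were introduced by Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner \cite{EHL}, who asked for which $A$ and $k$ they are connected for all 2-edge-connected graphs $G$. They gave counterexamples for $\Z_3$, $\Z_4$, $\Z_2^2$ and $\Z_5$, and hence for $k\in\{3,4,5\}$. On the other hand, nowhere-zero flows always exist when $|A|$ or $k$ is at least 6, by Seymour's improvement \cite{Sey} of Jaeger's 8-flow theorem \cite{Jae}. The strongest statement one can hope for is thus the following.

\begin{problem}\label{pb:six}
Are $\F(G,A)$ and $\F(G,k)$ connected for every 2-edge-connected graph $G$ whenever $|A|\ge 6$ and $k\ge 6$?
\end{problem}

The main theorem of \cite{EHL} gives a positive answer for $A=\Z_2^8$, and the same paper treats all groups of order at least $1.15\cdot 10^{694}$. Cranston, Li, Su, Wang and Xu \cite{CLS} lowered this bound to $5.3\cdot 10^6$ for 4-edge-connected graphs. They also conjectured that $|A|\ge4$ and $k\ge4$ suffice for Eulerian graphs, which was proved by Goel \cite{Goe}. For general 2-edge-connected graphs, the best results we are aware of are also due to Goel, and we quote them from \cite[Section~1]{Goe}. They cover all groups of order at least 3024, some smaller groups including $\Z_{55}$, and some odd integers $k$ including $729$.

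\smallskip

We prove that for every 2-edge-connected graph $G$, the graph $\F(G,A)$ is connected whenever $|A|\ge 8$ and $A\not\cong\Z_3^2$ (Theorem~\ref{thm:group}). In particular, $\Z_2^8$ can be replaced by $\Z_2^3$ in the main theorem of \cite{EHL}, and the exponent cannot be lowered to 2. This settles the group part of Problem~\ref{pb:six} except for the three groups $\Z_6$, $\Z_7$ and $\Z_3^2$, which we leave open.

\smallskip

For integer flows, we prove that $\F(G,k)$ is connected for $k=8$ and every composite $k\ge10$ (Theorem~\ref{thm:composite}), and for every $k\ge10^{11}$ (Theorem~\ref{thm:large}). The values we leave open are $6$, $9$, and the primes from $7$ to $10^{11}$.

\smallskip

For 2-edge-connected graphs with no 3-edge-cut we obtain the exact threshold: $\F(G,A)$ and $\F(G,k)$ are connected whenever $|A|\ge4$ and $k\ge4$ (Theorem~\ref{thm:four}). This is the reconfiguration version of Jaeger's 4-flow theorem \cite{Jae}. It replaces $5.3\cdot10^6$ by 4 in the result of \cite{CLS}, and contains the Eulerian case \cite{Goe}.

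\smallskip

All these results rest on one idea. Suppose that $A$ is generated by $d$ elements with distinct subset sums. We view $A$-flows as lattice points in a torus of $d$-tuples of real flows. Each edge forbids a neighborhood of some subtori of codimension $d$, and a dimension count shows that these neighborhoods cannot disconnect the torus. The lattice point view of flows is classical, see for instance \cite{BZ}. The count is the one used to prove topological Helly and Hall theorems, and Wdowinski \cite{Wdo} showed that an excess of one in the topological Hall condition turns existence into reconfigurability. Our hypothesis has the same form, although we do not use his theorem.

\subsection*{Outline} Section~\ref{sec:prel} collects the facts on flows that we need. The topological argument and its application to group flows are in Section~\ref{sec:group}. In Section~\ref{sec:int} we lift reconfiguration sequences from $\Z_k$ to the integers, and in Section~\ref{sec:large} we deal with all large $k$. Section~\ref{sec:ccl} discusses the remaining cases.

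\section{Preliminaries}\label{sec:prel}

\subsection{Decomposing and rounding flows}

Graphs may have loops and parallel edges, and come with a fixed orientation. A \emph{flow} is a function on the edges, with values in $A$, $\Z$ or $\R$, whose incoming and outgoing sums agree at every vertex. Flows may take the value zero unless stated otherwise. Inequalities and congruences between flows are understood edge by edge, so a \emph{$k$-flow} is an integer flow $F$ with $|F|<k$. We identify a cycle $C$, traversed in one of its two directions, with the corresponding flow with values in $\{0,\pm1\}$. A flow of a subgraph is extended by zero to the whole graph.

\smallskip

The following facts are standard, see for instance \cite[Section~2]{EHL}.

\begin{lemma}\label{lem:dec}
Every $A$-flow is a sum of flows $aC$, where $a\in A$ and $C$ is a cycle. Every integer flow $F$ is a sum of cycles $C_1+\dots+C_s$ such that $C_j(e)F(e)>0$ whenever $C_j(e)\ne0$. In particular, all partial sums lie between $0$ and $F$.
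\end{lemma}

The next lemma expresses the integrality of circulation polytopes \cite{Sch}.

\begin{lemma}\label{lem:round}
Every real flow $x$ is a convex combination of integer flows $y$ with $|y-x|<1$.
\end{lemma}

Let $m>0$ be real. A \emph{reduction modulo $m$} of a real flow $x$ is a real flow $x'\equiv x\pmod m$ with $|x'|<m$. Applying Lemma~\ref{lem:round} to $x/m$ shows that reductions exist. Together with Lemma~\ref{lem:dec}, this gives Tutte's theorem \cite{Tut} that every $\Z_k$-flow is congruent to a $k$-flow, which we call a \emph{lift} of it.

\begin{lemma}[{\cite[Lemma 5.5]{EHL}}]\label{lem:lifts}
All lifts of a nowhere-zero $\Z_k$-flow lie in the same component of $\F(G,k)$.
\end{lemma}

\begin{proof}
Given two lifts $F$ and $F'$, apply Lemma~\ref{lem:dec} to $(F'-F)/k$ and add $k$ times each cycle to $F$ in turn.
\end{proof}

\subsection{Edge-connectivity and rank}

For $Y\subseteq E(G)$, let $r_G(Y)$ be the dimension of the space of restrictions to $Y$ of the real flows of $G$. This is the rank function of the cographic matroid of $G$. If $G$ is connected and $G-Y$ has $p$ components, then $r_G(Y)=|Y|-p+1$. We say that $G$ is \emph{$d$-rich} if
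\[
|Y|<d\cdot r_G(Y)\quad\text{for every non-empty }Y\subseteq E(G).
\]
A $d$-rich graph is also $d'$-rich for every $d'\ge d$.

\begin{lemma}\label{lem:rich}
Every 3-edge-connected graph is 3-rich, and every 4-edge-connected graph is 2-rich.
\end{lemma}

\begin{proof}
Let $G-Y$ have $p$ components. If $p=1$, then $r_G(Y)=|Y|$. If $p\ge2$ and $G$ is $\ell$-edge-connected, then $|Y|\ge \ell p/2$, so $r_G(Y)>(1-2/\ell)|Y|$.
\end{proof}

As in \cite{EHL}, 2-edge-cuts can be removed by contraction. We regard a graph with one vertex as $\ell$-edge-connected for all $\ell$.

\begin{lemma}\label{lem:2cut}
For every 2-edge-connected graph $G$ there is a 3-edge-connected graph $G'$ such that, for all $A$ and $k$, the connectivity of $\F(G',A)$ implies that of $\F(G,A)$, and the connectivity of $\F(G',k)$ implies that of $\F(G,k)$. If $G$ has no 3-edge-cut, then $G'$ is 4-edge-connected.
\end{lemma}

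\begin{proof}
Let $\{e,e'\}$ be an edge-cut. Restriction is a bijection from the flows of $G$ to those of $G/e$, whose inverse sends cycles to cycles. As $f(e)=\pm f(e')$ for every flow $f$ of $G$, the bijection and its inverse preserve nowhere-zero flows and $k$-flows. Every edge-cut of $G/e$ is an edge-cut of $G$, so it suffices to contract until no 2-edge-cut is left.
\end{proof}

\section{Group flows}\label{sec:group}

\subsection{Topological tools}

We use singular homology and cohomology with integer coefficients. The first tool is the usual induction behind the topological Helly theorem.

\begin{lemma}\label{lem:MV}
Let $U_1,\dots,U_m$ be open subsets of a topological space and let $t$ be an integer. Suppose that $H_j(\bigcap_{i\in Y}U_i)=0$ whenever $Y\ne\emptyset$ and $j+|Y|>t$. Then $H_j(U_1\cup\dots\cup U_m)=0$ for all $j\ge t$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. Let $m\ge2$ and $U=U_1\cup\dots\cup U_{m-1}$. The sets $U_i\cap U_m$ with $i<m$ satisfy the hypothesis with $t-1$ in place of $t$. By induction on $m$, both outer terms of the Mayer--Vietoris sequence
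\[
H_j(U)\oplus H_j(U_m)\to H_j(U\cup U_m)\to H_{j-1}(U\cap U_m)
\]
vanish for $j\ge t$.
\end{proof}

The second tool is a form of Poincar\'e duality.

\begin{theorem}[{\cite[Section 3.3]{Hat}}]\label{thm:duality}
If $K$ is a compact, locally contractible subspace of a closed orientable $N$-manifold $M$, then $H_j(M,M\setminus K)\cong H^{N-j}(K)$ for all $j$.
\end{theorem}

\subsection{The torus of flows}

A set $\{a_1,\dots,a_d\}\subseteq A$ is \emph{dissociated} if its $2^d$ subset sums are distinct. Equivalently, $\sum_i\varepsilon_ia_i\neq0$ for every non-zero $\varepsilon\in\{0,\pm1\}^d$. An $A$-flow $f$ \emph{avoids} a function $\phi:E(G)\to A$ if $f(e)\ne\phi(e)$ for every edge $e$. The next theorem is the source of all our results.

\begin{theorem}\label{thm:torus}
Let $\{a_1,\dots,a_d\}$ be a dissociated set generating a finite abelian group $A$, let $G$ be a $d$-rich graph, and let $\phi:E(G)\to A$. Then some $A$-flow of $G$ avoids $\phi$. Moreover, any two such flows are joined by a sequence of flows avoiding $\phi$, each obtained from the previous one by adding $a_iC$ for some $i$ and some cycle $C$.
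\end{theorem}

\begin{proof}
We may assume that $G$ has an edge. Let $\mathcal{G}$ be the graph on the $A$-flows avoiding $\phi$ in which two flows are adjacent if they differ by some $a_iC$. We have to show that $\mathcal G$ is non-empty and connected.

Let $\cR$ be the vector space of real flows of $G$, and $\cL$ be the lattice of integer flows. For $x=(x_1,\dots,x_d)\in\cR^d$ and an edge $e$, write $x(e)=(x_1(e),\dots,x_d(e))\in\R^d$. Define $\pi:\Z^d\to A$ by $\pi(\lambda)=\sum_i\lambda_ia_i$. Applied edge by edge, $\pi$ maps $\cL^d$ to the group of $A$-flows, and this map is surjective by Lemma~\ref{lem:dec}. Its kernel $\Gamma$ has finite index in $\cL^d$, so
\[
M=\cR^d/\Gamma
\]
is a torus of dimension $N=d\cdot\dim\cR$.

For an edge $e$, consider the open cubes $\lambda+(-1,1)^d$ with $\lambda\in\Z^d$ and $\pi(\lambda)=\phi(e)$. They are pairwise disjoint, since the centers of two intersecting cubes differ by a vector of $\{0,\pm1\}^d$ and the set $\{a_1,\dots,a_d\}$ is dissociated. Let $\widetilde U_e$ be the set of all $x\in\cR^d$ such that $x(e)$ lies in one of these cubes. This set is open and $\Gamma$-invariant. Let $U_e$ be its image in $M$, and put
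\[
U=\bigcup_{e}U_e,\qquad K=M\setminus U,\qquad \widetilde K=\cR^d\setminus\bigcup_e\widetilde U_e.
\]

\smallskip

We first prove that $K$ is non-empty and connected. Fix a non-empty set $Y\subseteq E(G)$. The set $\bigcap_{e\in Y}\widetilde U_e$ is the disjoint union of the open convex sets
\[
Q=\{x\in\cR^d: x(e)\in\lambda_e+(-1,1)^d\text{ for all }e\in Y\},
\]
over all choices of $\lambda_e\in\pi^{-1}(\phi(e))$ for $e\in Y$. Let $\cR_Y$ be the space of real flows vanishing on $Y$. It is spanned by the cycles of $G-Y$, so $\Gamma_Y=\Gamma\cap\cR_Y^d$ is a lattice of full rank in $\cR_Y^d$. Each set $Q$ is invariant under translation by $\cR_Y^d$, while an element of $\Gamma\setminus\Gamma_Y$ changes some $\lambda_e$ and so moves $Q$ to a disjoint set. Hence each component of $\bigcap_{e\in Y}U_e$ is homeomorphic to some $Q/\Gamma_Y$, which is the product of a convex set and the torus $\cR_Y^d/\Gamma_Y$. This torus has dimension
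\[
N-d\cdot r_G(Y)<N-|Y|.
\]
It follows that $H_j(\bigcap_{e\in Y}U_e)=0$ whenever $j+|Y|>N-1$. By Lemma~\ref{lem:MV}, we have $H_N(U)=H_{N-1}(U)=0$, and the exact sequence of the pair $(M,U)$ gives $H_N(M,U)\cong H_N(M)\cong\Z$.

The closed set $\widetilde K$ is a union of cells of the locally finite hyperplane arrangement given by the conditions $x_i(e)\in\Z$. Thus $K$ is compact and locally contractible, and Theorem~\ref{thm:duality} gives $H^0(K)\cong\Z$. So $K$ is non-empty and connected.

\smallskip

It remains to pass from $K$ to $\mathcal G$. For $x\in\widetilde K$, let
\[
\rho(x)=\{y\in\cL^d: |y_i-x_i|<1\text{ for }1\le i\le d\}.
\]
This set is non-empty by Lemma~\ref{lem:round}. If $y\in\rho(x)$, then $\pi(y)$ avoids $\phi$, since $\pi(y(e))=\phi(e)$ would imply $x\in\widetilde U_e$. In particular, $\mathcal G$ is non-empty. Given $y,y'\in\rho(x)$, apply Lemma~\ref{lem:dec} to each $y'_i-y_i$. This transforms $y$ into $y'$ inside $\rho(x)$ by adding one cycle to one coordinate at a time. Therefore $\pi(\rho(x))$ lies in a single component $\kappa(x)$ of $\mathcal G$.

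If $y\in\rho(x)$, then $y\in\rho(x')$ for all $x'\in\widetilde K$ close enough to $x$, so $\kappa$ is locally constant. It is also $\Gamma$-invariant. It thus defines a locally constant function on the connected space $K$, and must be constant. Finally, every vertex $f$ of $\mathcal G$ is of the form $\pi(y)$ with $y\in\cL^d$. The only integer point of $\lambda+(-1,1)^d$ is $\lambda$, so $y\in\widetilde K$ and $f\in\kappa(y)$. Hence $\mathcal G$ is connected.
\end{proof}

Our main theorem now follows quickly.

\begin{theorem}\label{thm:group}
Let $A$ be a finite abelian group with $|A|\ge8$ and $A\not\cong\Z_3^2$. Then $\F(G,A)$ is connected for every 2-edge-connected graph $G$. In particular, $\F(G,\Z_2^3)$ is connected.
\end{theorem}

\begin{proof}
We first find a dissociated set of size 3. Let $a\in A$ be an element of maximum order $m$. If $m\ge8$, take $\{a,2a,4a\}$. If $4\le m\le7$, take $\{a,2a,b\}$ with $b\notin\langle a\rangle$. If $m\le3$, then $A$ is a vector space over $\Z_m$ of dimension at least 3, and we take three independent vectors.

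A dissociated set stays dissociated when we add an element outside the subgroup it generates. So $A$ has a dissociated generating set of some size $d\ge3$. By Lemmas~\ref{lem:2cut} and~\ref{lem:rich} we may assume that $G$ is $d$-rich, and we apply Theorem~\ref{thm:torus} with $\phi=0$.
\end{proof}

\section{Integer flows}\label{sec:int}

It is not known whether the connectivity of $\F(G,\Z_k)$ implies that of $\F(G,k)$ \cite[Problem 2.6]{EHL}. However, Theorem~\ref{thm:torus} lets us choose the values that are added along cycles, so we only need to lift a few kinds of steps. The cases $c=1$ and $c=2$ of the next lemma are due to Goel \cite{Goe}.

\begin{lemma}\label{lem:step}
Let $1\le c<k$, where $c=2$ or $c$ divides $k$. Let $f$ and $f'=f+cC$ be nowhere-zero $\Z_k$-flows of a graph $G$, where $C$ is a cycle. Then the lifts of $f$ and $f'$ lie in the same component of $\F(G,k)$.
\end{lemma}

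\begin{proof}
By Lemma~\ref{lem:lifts}, we are free to choose the lifts. If $c=2$, let $D$ be a lift of $f+C$. The flows $D-C$ and $D+C$ have values in $[-k,k]$. They are congruent to $f$ and $f'$, so they avoid $0$ and $\pm k$, and are adjacent lifts.

Now let $k=cp$. Let $R$ be a $c$-flow congruent to $f$ modulo $c$, and let $W$ be its support. After reorienting edges, we may assume that $R\ge0$.

We first reduce to the case where $C\ge0$ on $W$. The integer flow $C+pR$ is non-negative on $W$ and equals $C$ outside $W$. Write it as $C_1+\dots+C_s$ using Lemma~\ref{lem:dec}, so that every $C_j$ is non-negative on $W$. Consider the $\Z_k$-flows $f_j=f+c(C_1+\dots+C_j)$, and note that $f_0=f$ and $f_s=f'$. On $W$, the values of $f_j$ are non-zero modulo $c$. On each other edge, $f_j$ agrees with $f$ or with $f'$. So every $f_j$ is nowhere-zero, and it is enough to treat each pair $f_{j-1},f_j$.

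Assume then that $C\ge0$ on $W$. The $\Z_k$-flow $f'-R$ takes its values in $c\Z_k\cong\Z_p$, so there is a $p$-flow $D$ with $f'\equiv R+cD\pmod k$. Put
\[
F'=R+cD\qquad\text{and}\qquad F=R+c(D-C).
\]
On $W$ we have $1\le R\le c-1$, and both $D$ and $D-C$ have values in $[-p,p-1]$. Outside $W$ we have $R=0$, and both $D$ and $D-C$ have values in $[-p,p]$. Hence $F$ and $F'$ have values in $[-k,k]$. They are congruent to $f$ and $f'$, so as before they are adjacent lifts.
\end{proof}

\begin{theorem}\label{thm:composite}
If $k=8$ or $k\ge10$ is composite, then $\F(G,k)$ is connected for every 2-edge-connected graph $G$.
\end{theorem}

\begin{proof}
The largest proper divisor $c$ of $k$ satisfies $4\le c\le k/2$. The subset sums of $\{1,2,c\}$ are $0,1,2,3$ and $c,\dots,c+3$, so this is a dissociated generating set of $\Z_k$. By Lemmas~\ref{lem:2cut} and~\ref{lem:rich}, we may assume that $G$ is 3-rich. Given two nowhere-zero $k$-flows, we join their residues modulo $k$ using Theorem~\ref{thm:torus}, and apply Lemmas~\ref{lem:lifts} and~\ref{lem:step} along the sequence.
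\end{proof}

Without 3-edge-cuts, two values are enough and there are no exceptions.

\begin{theorem}\label{thm:four}
Let $G$ be a 2-edge-connected graph with no 3-edge-cut. Then $\F(G,A)$ is connected for every finite abelian group $A$ with $|A|\ge4$, and $\F(G,k)$ is connected for every $k\ge4$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:2cut} and~\ref{lem:rich}, we may assume that $G$ is 2-rich. If $a\ne0$ and $b\notin\{0,a,-a\}$, then $\{a,b\}$ is dissociated. We extend it to a dissociated generating set of $A$ and apply Theorem~\ref{thm:torus}. For integer flows, we apply Theorem~\ref{thm:torus} to $\{1,2\}\subseteq\Z_k$, followed by Lemmas~\ref{lem:lifts} and~\ref{lem:step}.
\end{proof}

The bound 4 is optimal: if $G$ consists of six parallel edges, then $\F(G,\Z_3)$ and $\F(G,3)$ are disconnected \cite{CLS,EHL}.

\section{Large integers}\label{sec:large}

When $k$ is prime, Lemma~\ref{lem:step} does not provide a third value. For large $k$, we show instead that every nowhere-zero $k$-flow can be reconfigured into a $(k-1)$-flow. To do so we grow a 4-rich subgraph on which all flow values are far from $0$ and $\pm k$. Two ingredients are borrowed from \cite[Sections 6 and 7]{EHL}: finding a dense subgraph by averaging, and protecting edges by their residues modulo a small integer.

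\smallskip

Throughout this section, $k\ge10^{11}$, subgraphs are spanning, and $\|t\|$ is the distance from a real number $t$ to $k\Z$. We will choose reductions at random.

\begin{lemma}\label{lem:random}
Every real flow $x$ has a random reduction $x'$ modulo $k$ with the following property. For every edge $e$ and every $0<s\le k/2$, the probability that $|x'(e)|>k-s$ is at most $s/k$, and is zero if $\|x(e)\|\ge s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:round}, there is a random integer flow $y$ with mean $x/k$ and $|y-x/k|<1$. Then $x'=x-ky$ is a reduction with mean zero. Let $t=\|x(e)\|$, so that $|x'(e)|\in\{t,k-t\}$. The event in question is impossible if $t\ge s$. If $t<s$, it has probability $t/k$, because $x'(e)$ has mean zero.
\end{proof}

\subsection{Moving inside a rich subgraph}

In this subsection, $H$ is a 4-rich subgraph of a graph $G$, and $q$ is an integer with $16\le q\le31$. Since $\{1,2,4,8\}$ is a dissociated generating set of $\Z_q$, Theorem~\ref{thm:torus} applies to the $\Z_q$-flows of $H$. We call a nowhere-zero $k$-flow $F$ of $G$ \emph{loose} if $|F(e)|\le k-40$ and $|F(e)|\ne q$ for all $e\in E(H)$.

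\begin{lemma}\label{lem:local}
Let $F$ be loose. Let $F'$ be a $k$-flow that equals $F$ outside $H$ and has no value divisible by $q$ on $H$. Then $F$ and $F'$ lie in the same component of $\F(G,k)$.
\end{lemma}

\begin{proof}
Define $\phi:E(H)\to\Z_q$ as follows. If $|F(e)|<2q$, let $\phi(e)\equiv-F(e)$. Otherwise, let $\phi(e)$ be any residue other than those of $0$ and $F'(e)-F(e)$. Modulo $q$, both $0$ and $F'-F$ are flows of $H$ avoiding $\phi$. Observe that if $D$ is an integer flow of $H$ that avoids $\phi$ modulo $q$ and satisfies $|D|<q+8$, then $F+D$ is a nowhere-zero $k$-flow.

Join $0$ to $F'-F$ modulo $q$ using Theorem~\ref{thm:torus}, and lift the sequence to $q$-flows $D_0=0,D_1,\dots,D_t$ of $H$. Thus $D_{j+1}\equiv D_j+c_jC_j\pmod q$, where $c_j\in\{1,2,4,8\}$ and $C_j$ is a cycle of $H$. We move from $F+D_j$ to $F+D_j+c_jC_j$ in one step. We then reach $F+D_{j+1}$ by adding $q$ times each cycle in the decomposition of $(D_{j+1}-D_j-c_jC_j)/q$ given by Lemma~\ref{lem:dec}. By the observation, all these flows are vertices of $\F(G,k)$. Finally, we move from $F+D_t$ to $F'$ in the same way, by decomposing $(F'-F-D_t)/q$. During this last stage all values on $H$ are non-zero modulo $q$.
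\end{proof}

The next two lemmas concern real flows only.

\begin{lemma}\label{lem:far}
For every real flow $x$ of $G$ and every real $m>0$, there is a real flow $u$ of $H$ with $|u|<m$ such that all values of $x+u$ on $H$ are at distance at least $m/32$ from $m\Z$.
\end{lemma}

\begin{proof}
Let $n(e)$ be an integer nearest to $16x(e)/m$. By Theorem~\ref{thm:torus} for $\Z_{16}$, there is a 16-flow $D$ of $H$ with $D(e)+n(e)\not\equiv0\pmod{16}$ for all $e\in E(H)$. Take $u=mD/16$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $x_0$ and $x_1$ be real flows of $G$ that agree outside $H$ and satisfy $\|x_0(e)\|,\|x_1(e)\|\ge2\cdot10^7$ for all $e\in E(H)$. Then there is a continuous path $(x_t)_{0\le t\le1}$ of real flows, constant outside $H$, such that for each $t$ at most four edges $e$ of $H$ satisfy $\|x_t(e)\|<100$.
\end{lemma}

\begin{proof}
Edmonds' theorem \cite{Edm} states that a matroid with rank function $r$ can be partitioned into $d$ independent sets if $|Y|\le d\cdot r(Y)$ for all $Y$. So $E(H)$ is the union of four sets $I_1,\dots,I_4$, each disjoint from some maximal spanning forest of $H$. Choose a real $m_1\in[7\cdot10^6,8\cdot10^6]$ such that $k/m_1$ is an integer, and let $m_i=m_1/25^{i-1}$. All paths below are constant outside $H$, and distances between flows are measured in the maximum norm.

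Fix $i$, write $I=I_i$ and $m=m_i$, and let $T$ be a maximal spanning forest of $H$ disjoint from $I$. We claim that any path $\gamma$ from $x_0$ to $x_1$ can be replaced by a path with the same ends, each point $x$ of which is within distance $5m$ of a point of $\gamma$ and satisfies $\|x(e)\|\ge m/2$ for all but at most one edge $e\in I$.

Choose points $y_0=x_0,y_1,\dots,y_n=x_1$ on $\gamma$ with $|y_{j+1}-y_j|\le m$. Using the fundamental cycles of $T$, we can prescribe the values on $I$ of a real flow of $H$, and we can then reduce this flow modulo $m$. So there are flows $z_j$, equal to $y_j$ outside $H$, such that $|z_j-y_j|<m$ and all values of $z_j$ on $I$ lie in $m/2+m\Z$. Such values are at distance at least $m/2$ from $k\Z$. The segments from $x_0$ to $z_0$ and from $z_n$ to $x_1$ are as required, since $2\cdot10^7-m\ge m/2$. It remains to join $z_j$ to $z_{j+1}$.

Round $(z_{j+1}-z_j)/m$ to an integer flow $D$ of $H$ using Lemma~\ref{lem:round}. Then $|D|\le3$, and $z_j+mD$ equals $z_{j+1}$ on $I$. Decompose $D$ by Lemma~\ref{lem:dec} and add its cycles one after the other, each of them one edge at a time. At each stage, turn the part of the current cycle added so far into a flow by returning to its first vertex along $T$. This gives flows $D_0=0,D_1,\dots,D_s=D$ of $H$ with $|D_\ell|\le4$, in which consecutive terms differ on at most one edge outside $T$. Consider the polygonal path through
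\[
z_j+mD_0,\quad z_j+mD_1,\quad\dots,\quad z_j+mD_s,\quad z_{j+1}.
\]
It stays within distance $5m$ of $y_j$, and on each of its segments at most one edge of $I$ has its value outside $m/2+m\Z$. This proves the claim.

Start with the segment from $x_0$ to $x_1$ and apply the claim for $i=1,2,3,4$ in this order. Each point $x$ of the final path is within distance $5\sum_{j>i}m_j<m_i/4$ of the path obtained at stage $i$. So all but at most one edge $e\in I_i$ satisfy $\|x(e)\|\ge m_i/4\ge m_4/4>100$.
\end{proof}

We now follow such a path inside $\F(G,k)$. Since few values are close to $k\Z$ at any time, there is always a reduction with enough room to apply Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:push}
Let $F$ be a loose flow with $|F|\le39k/40$ on $H$. Then the component of $F$ in $\F(G,k)$ contains a flow $F^*$ with $\|F^*(e)\|\ge k/40$ for all $e\in E(H)$.
\end{lemma}

\begin{proof}
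Call a real flow $x$ of $G$ \emph{admissible} if $|x|\le k-80$ on $H$, while $|x|<k$ and $x\equiv F\pmod k$ outside $H$. An \emph{approximation} of $x$ is an integer flow $X$ with $|X-x|<q$ that equals $x$ outside $H$ and has no value divisible by $q$ on $H$. Every admissible flow has an approximation: round it using Lemma~\ref{lem:round}, and add a suitable $q$-flow of $H$ given by Theorem~\ref{thm:torus}. Approximations of admissible flows are loose. By Lemma~\ref{lem:local}, all loose flows that equal $x$ outside $H$ lie in the component of $X$. We denote this component by $\kappa(x)$. It depends only on the values of $x$ outside $H$, and $F\in\kappa(F)$.

We next show that $\kappa(x)=\kappa(x')$ when $x$ and $x'$ are admissible and congruent modulo $k$. Let $X$ be an approximation of $x$, and put $X'=X+x'-x$. Then $X'\equiv X\pmod k$, $X'$ equals $x'$ outside $H$, and $|X'|<k-49$ on $H$. If $e\in E(H)$ and $X'(e)\ne X(e)$, then $|x'(e)|\ge k-|x(e)|\ge80$, so $|X'(e)|>49>q$. Hence $X'$ is loose and lies in $\kappa(x')$. By Lemma~\ref{lem:lifts}, it also lies in $\kappa(x)$.

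Apply Lemma~\ref{lem:far} to $F$ with $m=k/100$ and with $m=k$. We obtain real flows $x_0$ and $x_1$, equal to $F$ outside $H$, such that $x_0$ is admissible and
\[
\|x_0(e)\|\ge k/3200\ge2\cdot10^7,\qquad\|x_1(e)\|\ge k/32\qquad\text{for all }e\in E(H).
\]
Let $(x_t)$ be the path given by Lemma~\ref{lem:path}. As $4\cdot100/k<1$, Lemma~\ref{lem:random} shows that each $x_t$ has a reduction $\hat x_t$ modulo $k$ with $|\hat x_t|\le k-100$ on $H$. This reduction is admissible. For $t'$ close to $t$, the flow $\hat x_t+x_{t'}-x_t$ is admissible, equals $\hat x_t$ outside $H$, and is congruent to $\hat x_{t'}$. So $\kappa(\hat x_t)$ is a locally constant function of $t$, and
\[
\kappa(\hat x_1)=\kappa(\hat x_0)=\kappa(x_0)=\kappa(F).
\]
Since $k/32-31\ge k/40$, we can take for $F^*$ any approximation of $\hat x_1$.
\end{proof}

\subsection{Growing the subgraph}

\begin{theorem}\label{thm:large}
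If $k\ge10^{11}$, then $\F(G,k)$ is connected for every 2-edge-connected graph $G$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:composite} we may assume that $k$ is odd, and by Lemmas~\ref{lem:2cut} and~\ref{lem:rich} that $G$ is 3-rich. Fix a component of $\F(G,k)$. Choose a flow $F$ in this component and a 4-rich subgraph $H$ such that $\|F(e)\|\ge k/40$ for all $e\in E(H)$, with $|E(H)|$ as large as possible. Such a pair exists, as $H$ may have no edges. We claim that $H=G$.

Suppose that $S=E(G)\setminus E(H)$ is non-empty. By Lemmas~\ref{lem:random} and~\ref{lem:lifts}, we may replace $F$ by a reduction modulo $k$ so that at most $|S|/40$ edges $e\in S$ satisfy $|F(e)|>39k/40$. Choose $q\in\{16,\dots,31\}$ so that at most $|S|/16$ edges $e\in S$ satisfy $|F(e)|=q$. Let $B$ be the set of edges of these two kinds, so that $|B|<|S|/9$.

Put $\psi(Z)=|Z|-4r_G(Z)$. Among the sets $Z$ with $B\subseteq Z\subseteq S$, choose one that maximizes $\psi$, and subject to this is as large as possible. Since $G$ is 3-rich,
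\[
\psi(B)\ge-3|B|>-|S|/3>\psi(S),
\]
so $Z\ne S$. Thus $H'=G-Z$ properly contains $H$.

We check that $H'$ is 4-rich. Let $Y=Y_1\cup Y_2$ be non-empty, with $Y_1\subseteq E(H)$ and $Y_2\subseteq S\setminus Z$. The flows of $H$ are flows of $H'$ that vanish on $Y_2$, so
\[
r_{H'}(Y)\ge r_H(Y_1)+r_{H'}(Y_2).
\]
If $Y_1\neq\emptyset$, then $|Y_1|<4r_H(Y_1)$. If $Y_2\ne\emptyset$, then $\psi(Z\cup Y_2)<\psi(Z)$, that is,
\[
|Y_2|<4\bigl(r_G(Z\cup Y_2)-r_G(Z)\bigr)=4r_{H'}(Y_2).
\]
Hence $|Y|<4r_{H'}(Y)$. Moreover, every edge $e$ of $H'$ satisfies $|F(e)|\le39k/40$ and $|F(e)|\ne q$. Lemma~\ref{lem:push}, applied to $H'$, now contradicts the choice of $H$.

So $H=G$, and $|F|\le39k/40<k-1$. Every component of $\F(G,k)$ therefore meets its subgraph $\F(G,k-1)$. As $k-1$ is even, this subgraph is connected by Theorem~\ref{thm:composite}.
\end{proof}

\section{Conclusion}\label{sec:ccl}

\subsection*{Prescribed boundaries} Let $g:E(G)\to A$ be any function. The nowhere-zero functions with the same net outflow as $g$ at every vertex are the sums $g+f$, where $f$ is a flow avoiding $-g$. Since Theorem~\ref{thm:torus} allows any $\phi$, Theorem~\ref{thm:group} holds with any prescribed boundary when $G$ is 3-edge-connected. The same is true of the group part of Theorem~\ref{thm:four} when $G$ is 4-edge-connected.

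\subsection*{The remaining cases} We have not solved Problem~\ref{pb:six} in full. The groups $\Z_6$, $\Z_7$ and $\Z_3^2$ have no dissociated set of size 3, so for them Theorem~\ref{thm:torus} only covers 2-rich graphs. Its strict inequality cannot be relaxed in general: $K_4$ satisfies $|Y|\le2r_{K_4}(Y)$ for all $Y$, but $\F(K_4,\Z_4)$ is disconnected \cite{EHL}. Every non-zero element of $\Z_6$ is $\pm1$, $\pm2$ or $3$, so Lemma~\ref{lem:step} shows that the case $k=6$ is equivalent to the case $A=\Z_6$. For $k=9$ and for the primes $k\ge11$, it would be enough to extend Lemma~\ref{lem:step} to $c=4$. The constant $10^{11}$ has not been optimized. Finally, our proofs give no polynomial bound on the diameter, and it would be interesting to find one for $\F(G,\Z_2^3)$.

\end{document}
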